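\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}\newcommand{\bA}{\mathbb A}
\newcommand{\tM}{\widetilde M}\newcommand{\bT}{\mathbf T}
\newcommand{\cA}{\mathcal A}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\coef}{coef}

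\begin{document}
\title[Laurent polynomials and toric deformations]{A shorter proof of Filip's theorem on Laurent polynomials and toric deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Filip attaches to a Laurent polynomial $f$ in two variables a formal deformation of the Gorenstein toric pair of its Newton polygon. The deformation is a smoothing exactly when $f$ is $0$-mutable, and it cannot be enlarged when $f$ is maximally mutable. We give a shorter proof. The deformation is an algebra of theta functions, written in the invariants of a reflection group. Its maximality follows by recovering a Laurent polynomial from the formal sections of a deformation.
\end{abstract}
\maketitle

\section{Introduction}

Mirror symmetry predicts that smoothings of toric varieties are governed by Laurent polynomials. The basic local case is the affine Gorenstein toric threefold of a lattice polygon $P$. For an isolated singularity, Altmann \cite{Alt97} described the components of the deformation space by Minkowski decompositions of $P$. For a non-isolated one he constructed one-parameter families \cite{Alt00}, and Corti, Filip and Petracci \cite{CFP} conjectured that the smoothing components are indexed by $0$-mutable polynomials. The main theorem of Filip \cite{Fil} uses Laurent polynomials to combine the one-parameter families.

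We need some notation to state it. Let $N\cong\ZZ^2$ have dual $M$. Let $\tM=M\oplus\ZZ$ be the lattice of affine functions on $N$, and $R^*$ the constant function $1$. Let $S_P\subset\tM$ consist of the functions that are nonnegative on $P$. Put $X=X_P=\Spec\CC[S_P]$, with monomials $x^s$, and put $u=x^{R^*}$ and $\partial X=(u=0)$.

Let $m\in\tM$ be nonconstant, and let $d\in N$ be a primitive vector along which $m$ is constant. Write $f\in\CC[N]$ as $\sum f_i$, with $f_i$ supported on $(m=i)$. If $\sum f_i(1+\chi^d)^{-i}$ is a Laurent polynomial, it is called a \emph{mutation} of $f$, and $f$ is called \emph{$m$-mutable}. The set of such $m$ is $\cM(f)$. We call $f$ \emph{$0$-mutable} if a sequence of mutations takes it to a monomial.

As in \cite{Fil}, $f$ is \emph{normalized}: its coefficients at the vertices of $P=\Delta(f)$ are $1$. It is \emph{maximally mutable} if no normalized $G$ with $\Delta(G)=P$ has $\cM(G)\supsetneq\cM(f)$. (Allowing $G$ to have other Newton polygons would only weaken the theorem.) Let $\cT$ be the set of $m$ with $\max_Pm>0$ for which some polynomial with Newton polygon $P$ is $m$-mutable. Put $\bT_f=\{t_m\mid m\in\cT\cap\cM(f)\}$.

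\begin{theorem}[{\cite[Theorem 1.1]{Fil}}]\label{main}
There is a formal deformation of $(X,\partial X)$ over $\CC[[\bT_f]]$ with the following properties.
\begin{enumerate}
\item Its Kodaira--Spencer map is injective, and sends $\partial/\partial t_m$ to a generator of $T^1_{(X,\partial X)}(-m)$.
\item Its general fibre is smooth if and only if $f$ is $0$-mutable.
\item If $f$ is maximally mutable, it has no nontrivial extension over $\CC[[\bT_f,t_r]]$ for any $r\in\cT\setminus\cM(f)$.
\end{enumerate}
\end{theorem}

The proof in \cite{Fil} deforms the binomial equations of $X$ and their relations, puts them into a special form before every mutation, and reduces $f$ by a long case analysis. We construct instead one algebra that mutations do not change, and we treat each prime factor of $f$ separately.

In Section \ref{sec:red} a lattice width argument shows that a prime factor can be mutated either to $1+\chi^d$ or to a polynomial whose mutations are all nonpositive at one point. In Section \ref{sec:con} factors of the first kind give reflection symmetries of the algebra, and factors of the second kind give inequalities. Together they show that the structure constants have no poles, which proves (1). Section \ref{sec:fib} proves (2). In Section \ref{sec:max} we attach a Laurent polynomial to a deformation and deduce (3), with no sequence of mutations. For some $f$, no family that is homogeneous with $\deg t_m=m$ satisfies (2); see Example \ref{ex:hom}. Our family therefore has a quadratic correction.

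The closest earlier construction is that of Alexeev, Arg\"uz and Bousseau \cite{AAB}, developed in \cite{BCL}. It builds threefolds from theta functions when the wall functions have no poles along $u=0$, a condition that already fails for the standard triangle. Scattering diagrams and theta functions come from \cite{KS,GHK}, and their mutation invariance from \cite{GHKK}; we prove the cases we use. Our reflections correspond to the $(-2)$-curves in \cite{CFP}, and the use of Weyl group invariants as coordinates follows Looijenga \cite{Loo} and Nekrasov--Pestun \cite{NP}. Proposition \ref{red} is a variant of the reduction in \cite[Section 7]{Fil}; compare the toric models in \cite{EF}. The idea that the coefficients of $f$ count discs is raised in \cite{CFP}, and we implement it with Drinfeld's model of arc spaces \cite{Dri}.

Besides standard commutative algebra and toric geometry, the proof quotes one lemma on Weyl groups and the existence of an equivariant miniversal deformation. It uses no result of \cite{Fil}.

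\section{Preliminaries}

\subsection{The setup}
A power series ring in infinitely many variables is the inverse limit of its Artinian quotients in finitely many variables. A deformation of $(X,\partial X)$ is given by a flat deformation $\cA$ of $\CC[S_P]$ and a lift of $u$. Its \emph{general fibre is smooth} if its pullback along some arc $\operatorname{Spf}\CC[[\tau]]$ in the base has smooth generic fibre, that is, has a power of $\tau$ in its Jacobian ideal. An extension as in (3) is \emph{nontrivial} if it adds $T^1(-r)$ to the image of the Kodaira--Spencer map. Here and below $T^1=T^1_{(X,\partial X)}$.

The letter $c$ denotes a primitive element of $M$. Define $d_c\in N$ by $\langle a,d_c\rangle=\det(c,a)$, and put $g_c=1+\chi^{d_c}$. For a Laurent polynomial $h$ and $a\in M$, put
$$o_a(h)=\min_{\Delta(h)}a,\qquad s_a=a-o_a(h)\in\tM .$$
For $a\neq0$, let $F_a$ be the face of $\Delta(h)$ where $s_a=0$, and let $\ell_a=\ell_a(h)$ be its lattice length. A \emph{prime} is an irreducible Laurent polynomial, up to units. It need not be normalized.

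\subsection{Mutations}
Write $h=\sum h_i$ with $h_i$ supported on $(c=i)$. For $k\in\ZZ$, the formula
$$\nu_{c,k}(h)=\min_i\,(ki+\ord_{g_c}h_i)$$
defines a valuation of $\CC(N)$. We have $\nu_{c,0}=\ord_{g_c}$, and for $k\ne0$ we write $\nu_{kc}=\nu_{c,k}$. Then $h$ is $(n-a)$-mutable if and only if $n\le\nu_a(h)$.

The sequence $\nu_{c,k}(h)-ko_c(h)$ is concave and nondecreasing in $k$. For $k\ge\ell_c$ it equals the multiplicity of $g_c$ in $h|_{F_c}$, which we write as $\ell_c-\rho_c(h)$. Since $f$ is normalized, $\rho_c(f)\ne1$.

For a prime $h\ne g_c$, write $m_c=\nu_c(h)-c=\mu_c-s_c$. Then $0\le\mu_c\le\ell_c$, and $\mu_c\ge1$ if $\rho_c(h)<\ell_c$. Concavity and $\nu_{c,0}(h)=0$ give
\begin{equation}\label{opp}
m_c+m_{-c}\le0 .
\end{equation}

A \emph{seed} is a lattice of monomials in $\CC(N)^\times$ obtained from the given one by a sequence of substitutions
\begin{equation}\label{sub}
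\chi'^{\,v}=\chi^v g_c^{-k\langle c,v\rangle}.
\end{equation}
A substitution with $k=1$ is a \emph{step}. Up to a shear of $N$, every substitution is a composite of steps. The mutation of $f$ by $n-kc$ is $g_c^{-n}f$, written in the new seed. We mark objects of the new seed with a dash.

\begin{lemma}\label{val}
Put $p(a)=\max(0,-\langle a,d_c\rangle)$ and $Ta=a+kp(a)c$. Then
$$\nu_{c,j}=\nu'_{c,j-k},\qquad o_a=o'_{Ta},\qquad \nu_a=\nu'_{Ta}\quad(a\notin\ZZ c).$$
A prime $h\ne g_c$ defines the same valuation as the prime $h'=g_c^{-\nu_{c,k}(h)}h$ of the new seed, and $\rho_b(h)=\rho'_{Tb}(h')$ for all primitive $b$.
\end{lemma}

\begin{proof}
The first formula follows from $h=\sum h_i(\chi')g_c^{ki}$. The two seeds have the same Laurent ring after inverting $g_c$, which identifies the other primes.

Let $D_b\cong\CC^*$ be the toric boundary orbit of $b$. The valuation $o_b$ is the order along $D_b$. For $j>0$, the valuation $\nu_{jb}$ is the monomial valuation at $-1\in D_b$ with weight $j$ on an equation of $D_b$ and weight $1$ on any second local coordinate. Finally, $\rho_b(h)$ counts the intersections of the curve $h=0$ with $D_b\setminus\{-1\}$.

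If $b\ne\pm c$, then $g_c$ is a monomial times a function equal to $1$ on $D_b$. So \eqref{sub} identifies neighbourhoods of $D_b$ and $D'_{Tb}$ and preserves the point $-1$. If $b=\pm c$, it is an isomorphism near $D_b\setminus\{-1\}$. This proves the remaining claims.
\end{proof}

In particular, for $b\ne\pm c$ and $m=\nu_{c,k}(h)-kc$,
\begin{equation}\label{rule}
s'_{Tb}=s_b-p(b)m,\qquad m'_{Tb}=m_b+p(b)m .
\end{equation}

We identify a prime $h$ with $\ord_h$. A valuation is \emph{exceptional} if it has the form $\nu_a$ in some seed. Thus a prime is exceptional if and only if it becomes some $g_c$ in some seed, and then all $\rho_b(h)$ vanish.

\begin{lemma}\label{zero}
The polynomial $f$ is $0$-mutable if and only if all its prime factors are exceptional.
\end{lemma}

\begin{proof}
By Lemma \ref{val}, a non-exceptional factor survives every mutation. Conversely, $f$ and $g_cf$ have a common mutation, by $n-c$ and $n+1-c$ with $n\ll0$. So we may make any step and then remove the power of $g_c$. This does not increase the number of prime factors, and a suitable sequence of steps removes a given exceptional one.
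\end{proof}

\subsection{Deformations along an edge}
Theorem \ref{main} is trivial if $P$ is a point. If $P$ is a segment of length $\ell$, take the family $\xi\eta=u^\ell(1+\sum t_mx^{-m})$. If $f$ is a monomial times $g_c^\ell$, this is a smoothing and $\cT\subset\cM(f)$. Otherwise $u^2$ divides the right side, and $f$ is neither $0$-mutable nor maximally mutable. From now on $\dim P=2$.

The complement $X^\circ$ of the vertex of $X$ is covered by one chart for each edge $E=F_c$, namely
$$X_E=(\xi\eta=u^{\ell_c},\ \zeta\ne0),\qquad \zeta=x^{s_c}.$$
Every infinitesimal deformation of $X_E$ has the form $\xi\eta=W'(u,\zeta)$, since multiples of $\xi$ and $\eta$ can be absorbed. The first-order deformations of the pair on $X_E$ form the space $\CC[u,\zeta^{\pm1}]/(u^{\ell_c})$.

Let $\cT'\supset\cT$ be the set of nonconstant $m$ with $\max_Pm>0$ whose maximum and minimum on $P$ are at most the lengths of the faces where they are attained. Let $W=1+\sum t_mx^{-m}$, where $m$ runs over elements of $\cT'$ that are maximal on $E$. With $p(s)=\max(0,-\langle s,d_c\rangle)$, put
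$$A_W=\text{the span over $\CC[t_m]$ of the elements }x^sW^{p(s)},\quad s\in S_P$$
(compare \cite{Alt00}). This is an algebra. Indeed, let $j=p(s)+p(s')-p(s+s')$. On a chord of $P$ parallel to $E$ of length $\lambda$, we have $s+s'\ge j\lambda$, and $m\le\lambda$ by concavity. So all exponents of $x^{s+s'}W^j$ lie in $S_P$. Thus $A_W$ is a deformation of the pair. On $X_E$ it is $\xi\eta=u^{\ell_c}W$.

\begin{lemma}\label{T1}
For nonconstant $m$, the space $T^1(-m)$ is zero unless $m\in\cT'$, and then it has the class of $A_{1+tx^{-m}}$ as a basis. The part of $T^1$ with degrees in $\ZZ R^*$ has finite dimension.
\end{lemma}

\begin{proof}
The sheaf of logarithmic vector fields is free and $X$ has depth $3$, so this sheaf has no $H^1$ on $X^\circ$. Hence $T^1$ embeds in $\bigoplus_E\CC[u,\zeta^{\pm1}]/(u^{\ell(E)})$. An edge $E$ contributes one dimension in degree $-m$ if $m$ is constant on $E$ with value in $[1,\ell(E)]$, and nothing otherwise.

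This settles everything except the case of a nonconstant $m>0$ on $P$. There no logarithmic vector field of degree $-m$ is regular along any boundary divisor. A class with coordinates $\lambda_E$ gives transition fields $\lambda_Ex^{-m}\partial_{d_c}$ across the edges $E=F_c$, and their sum must vanish. So two opposite edges contribute, with equal coordinates.
\end{proof}

\section{Mutation equivalence classes}\label{sec:red}

This section finds a good seed for each non-exceptional prime.

\begin{proposition}\label{red}
Let $h$ be a non-exceptional prime. In some seed there is a point $v\in\Delta(h)$ with $m_c(v)\le0$ for all $c$. If all $\rho_c(h)$ vanish, then moreover $s_c(v)>\frac12$ for all $c$.
\end{proposition}

\begin{proof}
Choose a seed and lattice coordinates $(x,y)$ such that $0\le y\le w$ on $\Delta(h)$, with $w$ as small as possible. If $w=0$, then $h$ is a binomial other than $g_c$. All $\mu_c$ vanish, some $\rho_c(h)$ does not, and any $v$ works. Let $w\ge1$.

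Call $c=(c_1,c_2)$ \emph{left} if $c_1>0$ and \emph{right} if $c_1<0$. The face $F_c$ has height $|c_1|\ell_c\le w$, so $\mu_c\le w/|c_1|$. It is therefore enough for the first claim to find $v$ with
$$\text{(A)}\quad m_c(v)\le0\ \text{ if }|c_1|\le1,\qquad\qquad\text{(B)}\quad s_c(v)\ge w/2\ \text{ if }|c_1|\ge2 .$$
These conditions force $v\in\Delta(h)$.

\emph{Horizontal substitutions.} Put $\phi_k=\nu_{y,k}(h)-ky$ and $\phi=\max_k\phi_k\ge\phi_0=0$. By concavity, each $\phi_k$ equals $\phi$ somewhere on $[0,w]$. The $k$-th substitution with factor $1+\chi^{(1,0)}$ preserves $w$. By \eqref{rule} it fixes the left $m_c$ and adds $|c_1|\phi_k$ to the right $m_c$. It replaces $\phi$ by $\phi-\phi_k$.

A \emph{pair} consists of a left $m_1$ and a right $m_2$, both with $|c_1|=1$. The convex function $m_1+m_2+\phi$ of $y$ is unchanged by these substitutions. Let $I\subset[0,w]$ be the interval where it is $\le0$. This interval is nonempty: for some $k$ the sum $m_1+m_2+\phi_k$ is constant, and this constant is $\le0$ by \eqref{opp} in the $k$-th seed. All but finitely many pairs have $w/2\in I$.

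\emph{An estimate.} Given a left $m_1$ with $c_1=1$, shear and translate so that $m_1=-x$. Then $x\ge-w$ on $\Delta(h)$. By \eqref{rule}, the mutation by $m_1$ lies in the strip $0\le y\le\max_{\Delta(h)}(x+y)$. So a vertex $A$ maximizing $x+y$ has $x_A+y_A\ge w$.

Let $v=(0,y_0)$ with $y_0\le w/2$, and let $c=(-p,-j)$ with $p,j>0$. Evaluating $s_c\ge0$ at $A$ and at a top vertex gives
$$s_c(v)\ge\min(p,j)w-jw/2,\qquad s_c(v)\ge-pw+jw/2 .$$
Hence
\begin{equation}\label{est}
s_c(v)\ge w/2\quad\text{if }p\ge2,
\end{equation}
because then $j\ne2p$.

\textbf{Case 1:} every pair has $w/2\in I$. Arrange that $\phi(w/2)=0$. On the line $y=w/2$ the horizontal conditions then hold, and every other condition defines a half-line. We must show that each left half-line meets each right one.

For two conditions (A) this is the assumption. For one of each kind it is \eqref{est}, after reflecting the axes if necessary. Suppose that two conditions (B) are incompatible. Their supporting lines, with slopes $dx/dy=q_1,q_2$, then cut out a segment of length $\alpha<w/2$ on $y=w/2$. They do not cross inside the strip, so $|q_1-q_2|w/2\le\alpha$. For a suitable $n\in\ZZ$, the width of $\Delta(h)$ with respect to $x-ny$ is at most
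$$\alpha+\tfrac w2(|q_1-n|+|q_2-n|)\le\alpha+\max(\alpha,w/2)<w,$$
a contradiction.

\textbf{Case 2:} some pair has $w/2\notin I$. Choose a pair whose interval is farthest from $w/2$. After a reflection, $y_0=\max I<w/2$. Arrange that $\phi=0$ at and just above $y_0$. We may then write $m_1=-x$ and $m_2=x+q(y-y_0)$ with $q\ge1$. Put $v=(0,y_0)$. The horizontal conditions hold, and by symmetry it suffices to check those for a right $c=(-p,-j)$.

Let $j>0$. If $p\ge2$, use \eqref{est}. If $p=1$ and $m_c(v)>0$, then the interval of $(m_1,m_c)$ lies strictly below $y_0$, contrary to our choice.

Let $j\le0$. There is a vertex $B$, maximizing $x+y$ or $x+qy$, with
$$y_B\le y_0,\qquad x_B\ge w-y_0 .$$
If $y_A\le y_0$, take $B=A$. Otherwise $\mu_2\ge m_2(A)\ge w-y_0$, so the edge of $m_2$ has height at least $w-y_0$, and we take its lower end. Now $s_c(B)\ge0$ gives $s_c(v)\ge w-y_0>w/2$. Also $F_c$ lies no higher than $B$, so $\mu_c\le y_0<s_c(v)$. This proves (A) and (B).

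\emph{The last claim.} If all $\rho_c(h)$ vanish, then $s_c(v)\ge\mu_c\ge1$ whenever $F_c$ is an edge. So $v$ is interior and $w\ge2$, and (B) settles the case $|c_1|\ge2$. Let $y_0$ be the height of $v$.

Suppose that $|c_1|=1$ and $s_c(v)\le\frac12$. Then $F_c$ is a vertex, say at height $y'$. Follow the boundary on that side towards height $y_0$. The first edge has equation $s=ps_c-j|y-y'|$ with $j\ge1$ and $1\le p\le w$, where $p=w$ forces $y'\in\{0,w\}$. Thus $s(v)\le p/2-|y_0-y'|$. This contradicts $s(v)\ge1$ if $p=1$, and (B) if $p\ge2$.

Suppose finally that $y_0\le\frac12$. Then we are in Case 2, and $B$ and its left counterpart $B'$ have height $0$. From $q(w-y_0)\le\mu_1+\mu_2\le2w$ we get $q<4$, so $m_1+m_2>-2$ at height $0$. Since $m_1(B)$ and $m_2(B')$ are at most $y_0-w<-1$, we have $B\ne B'$. So the bottom face is an edge, and $y_0\ge1$, a contradiction.
\end{proof}

\section{Constructing the deformation}\label{sec:con}

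In this section we construct the family and prove Theorem \ref{main}(1).

\subsection{Theta functions}\label{sec:theta}
Fix a seed and take variables $z_{c,k}$, for all $c$ and all $k\ge1$. We work over an Artinian quotient $B$ of $\CC[[z]]$, with maximal ideal $I$, and pass to the limit. Give $B[M]$ the Poisson bracket $\{x^a,x^b\}=\det(a,b)x^{a+b}$. To the ray of $c$ we attach a function
$$W_c=U_c\prod_k(1+z_{c,k}x^c),\qquad U_c\in1+x^{-c}I[x^{-c}].$$
Crossing this ray counterclockwise acts by $x^a\mapsto x^aW_c^{\det(a,c)}$. This is the flow of a Hamiltonian in $I[x^{\pm c}]$ with no constant term.

There is a unique choice of the $U_c$, almost all equal to $1$, for which a full turn acts trivially \cite{KS}. Indeed, suppose that it acts trivially modulo $I^n$. Modulo $I^{n+1}$ its Hamiltonian is a sum of terms in $I^nx^a$ with $a\ne0$. Each is cancelled by a unique correction of the $U_c$ with $a\in-\NN c$. By uniqueness, every $W_c$ is a series in the products $z_{b,k}x^b$, symmetric in $z_{b,1},z_{b,2},\dots$ for each $b$.

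A \emph{global function} $\varphi$ is a family of elements $\varphi_\omega\in B[M]$, indexed by the irrational directions $\omega$ and related by these crossings. Global functions form a Poisson algebra isomorphic to $B[M]$. Let $\coef_a\varphi$ be the coefficient of $x^a$ in $\varphi_\omega$, for $\omega$ close to $a$ on either side. For $a=0$, any $\omega$ gives the same value. Modulo $I$ these are the usual coefficients. So there is a unique basis $\vartheta_a$, $a\in M$, with $\coef_b\vartheta_a=\delta_{ab}$, and $\vartheta_0=1$. We need it explicitly in two cases.

(a) Suppose that only the variables on the ray of $c$ are nonzero. Then $W_c=W_{-c}=\prod_k(1+z_{c,k}x^c)$, and $\vartheta_a=x^aW_c^{p(a)}$ on the half-plane $\det(c,\cdot)>0$.

(b) Fix $B$ and $a$, and let $n\gg0$. Then $\vartheta_{a+nc}=x^{a+nc}$ next to the ray of $c$, on the side of $a$. Indeed, crossings change exponents by an amount bounded independently of $n$, so this global function has the required coefficients. Hence, if $\det(c,a)=1=-\det(c,a')$ and $W_c=\sum_k W_{c,k}x^{kc}$, then
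\begin{equation}\label{far}
\vartheta_{a+nc}\vartheta_{a'+nc}=\sum_kW_{c,k}\,\vartheta_{a+a'+(2n+k)c}.
\end{equation}

\subsection{Invariance under mutations}
For each prime factor of $f$, choose a sequence of steps to a seed in which it has the form $\nu_a$ or satisfies Proposition \ref{red}. From now on we use only the seeds on these paths. Let $\cV$ consist of the prime factors of $f$ and the valuations $\nu_a$ of all these seeds. By Lemma \ref{val}, in each seed $\cV$ consists of all the $\nu_a$ and a finite set $H$ of primes.

Choose equations for these primes so that $f=\prod_{h\in H}h^{a_h}$ in the initial seed, and transport them as in Lemma \ref{val}. The group $\Lambda$ generated by $H$ and the monomials does not depend on the seed.

Take variables $y_\lambda$, $\lambda\in\cV$. In each seed put
\begin{equation}\label{yz}
Y(\nu)=\prod_{h\in H}y_h^{\nu(h)},\qquad z_{c,1}\cdots z_{c,k}=\frac{y_{\nu_{kc}}}{Y(\nu_{kc})},\qquad\theta_a=\frac{\vartheta_a}{Y(o_a)} .
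\end{equation}
The $z_{c,k}$ and the $y_h$ form a basis of the group of Laurent monomials $y^\gamma$. Define formal sums of such monomials by
$$\theta_a\theta_b=\sum_eC_{ab}^e\theta_e,\qquad\{\theta_a,\theta_b\}=\sum_eD_{ab}^e\theta_e .$$
We call them the \emph{structure constants}. A bracket has no constant term, so $D_{ab}^0=0$.

Give $y_\lambda$ the degree $\lambda\in\operatorname{Hom}(\Lambda,\ZZ)$. The degree of $z_{c,k}$ is then $c$ on $N$ and $0$ on $H$. So monomials of degree $0$ are Laurent monomials in $z$, and the algebra is graded by $\deg\theta_a=-o_a$. Explicitly, each $y^\gamma$ in $C_{ab}^e$ or $D_{ab}^e$ satisfies
\begin{equation}\label{deg}
\textstyle\sum_\lambda\gamma_\lambda\lambda=o_e-o_a-o_b\quad\text{on }\Lambda .
\end{equation}
Thus $a$, $b$ and the exponents at the $\nu$'s determine $e$ and the exponents at $H$.

\begin{proposition}\label{inv}
If indices are identified by $T$, the structure constants do not depend on the seed.
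\end{proposition}

\begin{proof}
Consider the step at $c$, and put $z=z_{c,1}$. In the new seed the prime $g_c$ carries the variable $y_{\nu_c}$, so $Y'(\nu)=Y(\nu)z^{\nu(g_c)}$. By Lemma \ref{val},
$$z'_{Tb,k}=z^{p(b)}z_{b,k}\ \ (b\ne\pm c),\qquad z'_{c,k}=z_{c,k+1},\qquad z'_{-c,1}=z^{-1},\qquad z'_{-c,k+1}=z_{-c,k}.$$
We must show that $\vartheta_a\mapsto z^{p(a)}\vartheta'_{Ta}$ preserves products and brackets.

We first repeat the construction over $\CC[z]$, with only the ideal $J$ of the other variables nilpotent. Put $\epsilon=1+zx^c$ and $\Phi(x^a)=x^a\epsilon^{\det(a,c)}$. We require $W_c$ and $W_{-c}$ to be $\epsilon$ times a function congruent to $1$ modulo $J$. Call $\det(c,\cdot)>0$ the upper half-plane. A full turn is $\Theta_-\Phi^{-1}\Theta_+\Phi$, where $\Theta_\pm$ collect the remaining crossings in the two half-planes and have Hamiltonians $K_\pm\in J[M]$. So the equation to solve is $K_-+\Phi^{-1}(K_+)=0$.

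Its left side lies in the free module spanned by the $x^a$ with $a\neq0$, $\det(c,a)\ge0$, and the $\Phi^{-1}(x^a)$ with $\det(c,a)<0$. These are exactly the terms that corrections of the $U_b$ contribute. So the equation has a unique solution, both over $\CC[z]$ and over $\CC[z^{\pm1}]$.

A global function is now determined by its value $\varphi$ just below the ray of $c$. The only condition is that $\Phi(\varphi)$ be a Laurent polynomial. So global functions form a free module, the coefficient map is bijective modulo $J$, and the $\vartheta_a$ are defined over $\CC[z]$.

Now invert $z$. On the lower half-plane apply $x^a\mapsto x^a(zx^c)^{\det(a,c)}$, and move the rays by $T$. This replaces $\epsilon$ by $1+z^{-1}x^{-c}$ and $z_{b,k}x^b$ by $z'_{Tb,k}x^{Tb}$. By uniqueness we obtain the construction for the new seed. Finally $\coef'_{Ta}=z^{p(a)}\coef_a$, which proves the claim.
\end{proof}

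\begin{proposition}\label{pos}
Let $h\in\cV$ be non-exceptional, and let $y^\gamma$ occur in a structure constant.
\begin{enumerate}
\item We have $\gamma_h\ge0$.
\item If all $\rho_c(h)$ vanish and $y^\gamma$ occurs in $C_{ab}^0$ with $a,b\ne0$, then $\gamma_h\ge2$.
\item If $\det(c,a)=1=-\det(c,a')$ and $y^\gamma$ occurs in $\theta_{a+nc}\theta_{a'+nc}$ for infinitely many $n>0$, then $\gamma_h\ge\rho_c(h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The statements do not depend on the seed, so we take the seed and the point $v$ of Proposition \ref{red}. Define the \emph{height} of a monomial $y^\gamma x^b$ to be the affine function $b+\gamma_h$ on $\Delta(h)$. The leading monomial of $\theta_a$ has height $s_a$.

The height of $z_{c,k}x^c$ is $s_c-\mu_{c,k}$, where $\mu_c=\mu_{c,1}\ge\mu_{c,2}\ge\dots\ge0$ have sum $\ell_c-\rho_c(h)$. It is nonnegative at $v$. In (2) this gives $\gamma_h\ge s_a(v)+s_b(v)>1$.

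The height of a monomial of $U_c$ is nonnegative at $v$ and maximal on $F_c$. Therefore
\begin{equation}\label{ht}
\text{every monomial of $W_c$ has height at least $\rho_c(h)-\ell_c$ on $F_c$.}
\end{equation}
Since $s_{a+nc}+s_{a'+nc}=\ell_c$ on $F_c$ for $n\gg0$, formula \eqref{far} gives (3).

Call $\varphi$ \emph{regular} if, for every $\omega$, all monomials of $\varphi_\omega$ have nonnegative height at the vertex $F_\omega$. Products and brackets of regular functions are regular. Applying $\coef_e$ shows that the coefficient of $\theta_e$ in a regular function has no negative power of $y_h$. So for (1) it suffices to show that $\theta_a$ is regular.

We use induction on the degree in $z$. A non-leading monomial $y^\gamma x^b$ of $(\theta_a)_\omega$ has $b\ne0$ and is absent near the direction $b$. So it is created at some ray $c$ as we turn from $b$ to $\omega$ along the shorter arc. There it is the product of a monomial of lower degree and $j=|\det(b,c)|$ monomials of $W_c$. The first factor has height $\ge0$ at the first end of $F_c$, hence $\ge j\ell_c$ at the second end. By \eqref{ht} the product has height $\ge0$ at the second end. Its height does not decrease as we continue to $F_\omega$.
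\end{proof}

\subsection{Reflections}
The exponents at exceptional primes can be negative. A change of variables removes these poles.

\begin{proposition}\label{weyl}
There are series $w_\lambda$ in the variables $y$, of degree $\lambda\in\cV$, such that every structure constant is uniquely a power series in the $w_\lambda$. Statements \eqref{deg} and \ref{pos}(2),(3) hold for its monomials $w^\gamma$. In any seed, setting $w_{\nu_a}=0$ for $a\notin\NN c$ gives the algebra with basis
\begin{equation}\label{ray}
\theta_a=\frac{x^aW^{p(a)}}{Y(o_a)},\qquad W=1+\sum_{k\ge1}\frac{w_{\nu_{kc}}x^{kc}}{Y(\nu_{kc})},
\end{equation}
where now $Y(\nu)=\prod_{h\in H}w_h^{\nu(h)}$.
\end{proposition}

\begin{proof}
Let $\lambda\in\cV$ be exceptional, and take a seed in which $\lambda=\nu_{kc}$. Exchanging $z_{c,k}$ and $z_{c,k+1}$ fixes the structure constants. By \eqref{yz} it acts on exponents by
$$\sigma_\lambda(\gamma)=\gamma+\gamma_\lambda\alpha_\lambda,\qquad y^{\alpha_\lambda}=z_{c,k+1}/z_{c,k}.$$
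The vector $\alpha_\lambda$ has degree $0$. Its $\lambda$-entry is $-2$, and its other entries are nonnegative by concavity of $\nu_{c,k}(h)$.

By \ref{sec:theta}(a), some structure constant has an exponent with $\gamma_\lambda=1$. On the other hand, the exponents of a structure constant contain no progression $\gamma+\ZZ\delta$ with $\delta\ne0$, because it has no negative powers of $z$. We use these facts twice. If another seed gives $\sigma'_\lambda$ and $\alpha'_\lambda$, then $\sigma_\lambda\sigma'_\lambda(\gamma)=\gamma+\gamma_\lambda(\alpha'_\lambda-\alpha_\lambda)$, so $\alpha'_\lambda=\alpha_\lambda$. If $(\alpha_\kappa)_\lambda=0$, then $(\sigma_\kappa\sigma_\lambda)^2(\gamma)=\gamma-(\alpha_\lambda)_\kappa\gamma_\lambda\alpha_\kappa$, so $(\alpha_\lambda)_\kappa=0$.

Thus the numbers $-(\alpha_\lambda)_\kappa$ form a generalized Cartan matrix. Write $\gamma\preceq\gamma'$ if $\gamma'-\gamma\in\sum\NN\alpha_\lambda$. We use the following standard fact \cite[Proposition 3.12(d)]{Kac}: if all entries of $\gamma$ are nonnegative, then $\gamma\preceq\sigma(\gamma)$ for every product $\sigma$ of the reflections. Define
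$$w_\lambda=\text{the sum of the distinct monomials in the orbit of }y_\lambda .$$
For non-exceptional $h$ this is just $y_h$.

Fix a seed, and call $\gamma$ \emph{polynomial} if $y^\gamma$ has no negative power of any $z_{c,k}$. For exceptional $h\in H$, the monomial $y^{\alpha_h}$ is a nonconstant ordinary monomial in $z$. Give $z_{c,k}$ weight $k$. Every $y^{\alpha_\lambda}$ has positive weight, and has nonnegative total degree on each ray. Hence only finitely many polynomial exponents lie below a given one.

All exponents of $w_\lambda$ are polynomial. Otherwise a permutation gives a monomial of the orbit whose last variable on some ray is $z_{c,k}$, with negative exponent and with $k$ arbitrarily large. But for large $k$, the total degree in $z_{c,k},z_{c,k+1},\dots$ is nonnegative on $y_\lambda$ and on every $y^{\alpha_\kappa}$.

So for $\gamma\ge0$ the product $w^\gamma$ is a well-defined invariant, equal to $y^\gamma$ plus higher terms. Given a structure constant $C$, choose $n_\gamma$ recursively so that $C-\sum n_\gamma w^\gamma$ has no exponent $\ge0$. This difference vanishes, because a minimal exponent of an invariant is $\ge0$. The expansion is unique by triangularity, so identities such as associativity hold in the variables $w$.

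If $n_\gamma\ne0$, then one of the finitely many polynomial exponents below $\gamma$ occurs in $C$. Adding $\alpha_\lambda$ does not decrease the entry at a non-exceptional prime. So the bounds of Proposition \ref{pos} persist.

Finally, set $z_{b,k}=0$ for $b\ne c$. For degree reasons $w_h$ becomes $y_h$, and $w_{\nu_a}$ becomes $0$ for $a\notin\NN c$. The series $w_{\nu_{kc}}/Y(\nu_{kc})$ becomes symmetric of degree $k$, with $z_{c,1}\cdots z_{c,k}$ as its term of least weight. So it becomes the $k$-th elementary symmetric function, and \ref{sec:theta}(a) gives \eqref{ray}.
\end{proof}

\begin{example}
Let $f=h=1+\chi^{(1,0)}+\chi^{(0,1)}$. Keep only the variables $z_i=z_{c_i,1}$ of the three edges, and put $y_i=y_{\nu_{c_i}}$. The product $\theta_{c_1}\theta_{c_2}\theta_{c_3}$ contains $y_h$, hence also its reflection $y_1y_2y_3/y_h$. So putting $y_h=u$ would create a pole. The right choice is $u=w_h=y_h+y_1y_2y_3/y_h$.
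\end{example}

\subsection{The family}
In the initial seed, substitute
\begin{equation}\label{fam}
w_h=u^{a_h}+Z_h,\qquad w_{\nu_a}=\sum_{o_a(f)<n\le\nu_a(f)}t_{n-a}\,u^{\nu_a(f)-n}+Z_{\nu_a}.
\end{equation}
The parameters that occur are exactly those of $\bT_f$. If $f$ is not $0$-mutable, we take all $Z_\lambda=0$. If it is, we fix an edge $F_c$ of $P$, put $a_*=(\ell_c+1)c$ and $m_*=\nu_{a_*}(f)-a_*$, and take $Z_\lambda=b_\lambda t_{m_*}^2$. The constants $b_\lambda$, almost all zero, are chosen in Section \ref{sec:fib}.

Over an Artinian quotient $B$ of $\CC[[\bT_f]]$, products are finite sums by \eqref{deg}. We obtain an algebra $\cA=\bigoplus_aB[u]\theta_a$, free over $B[u]$. By \eqref{ray} its special fibre is $\CC[S_P]$, with $\theta_a=x^{s_a}$. So it is a deformation of $(X,\partial X)$.

When $Z=0$ the family is homogeneous with $\deg t_m=m$, and its restriction to the $t_m$-axis is $A_{1+t_mx^{-m}}$. Since $Z$ is quadratic, Lemma \ref{T1} proves Theorem \ref{main}(1).

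\section{The general fibre}\label{sec:fib}

In this section we prove Theorem \ref{main}(2).

\subsection{The singular case}
Suppose that $f$ is not $0$-mutable, and pull $\cA$ back along any arc.

Suppose first that some $\rho_c(f)=\sum a_h\rho_c(h)$ is nonzero, hence at least $2$. Work modulo a power of $\tau$, and put $\xi=\theta_{a+nc}$ and $\eta=\theta_{a'+nc}$ with $n\gg0$. By \eqref{deg}, the monomials $w^\gamma$ that contribute to $\xi\eta$ lie in a finite set independent of $n$. So $u^2$ divides $\xi\eta$, by \ref{pos}(3). The chart of the edge $F_c$ is then a hypersurface $\xi\eta=u^2\psi$, whose Jacobian ideal lies in $(\xi,\eta,u)$. As this holds modulo every power of $\tau$, the arc is not a smoothing.

Otherwise $f$ has a non-exceptional factor with all $\rho_c=0$, by Lemma \ref{zero}. By \ref{pos}(2), sending $\theta_a$ to $0$ for all $a\ne0$ defines a homomorphism $\cA\to\CC[[\tau]][u]/(u^2)$. Let $\mathfrak n$ be the preimage of $(u)$, and suppose that the generic fibre is smooth at $\mathfrak n$. The homomorphism shows that $du\ne0$ there. So near $\mathfrak n$ the bracket is a section of a line bundle, the relative anticanonical bundle of $u$.

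This section vanishes at $\mathfrak n$, because $D_{ab}^0=0$. So all brackets lie in a prime of height at most one, and their reductions vanish on a divisor of $X$. But $\{x^s,x^{s'}\}=\det(s,s')x^{s+s'}$, so the bracket of $X$ is nonzero on the torus and at the generic point of each boundary divisor. This contradiction shows that the generic fibre is singular.

\subsection{The smooth case}
Suppose that $f$ is $0$-mutable. Then all primes in $\cV$ are exceptional, and all $\rho_c$ vanish.

We keep finitely many $w_\lambda$ as independent variables and set the others to zero. We keep $w_{\nu_{a_*}}$. For each seed we also keep all $w_h$, and one $w_{\nu_{kc}}$ with $k\gg0$ for each edge $F_c$ of $\sum_{h\in H}\Delta(h)$.

In a given seed, let $\cS$ be the resulting algebra, completed along the $w_{\nu_a}$. It is an excellent ring. It is a flat deformation of the toric variety $V$ of dimension $|H|+2$ with coordinates $w_h$ and $\theta_a=x^a/Y(o_a)$. Call a point of $V$ \emph{bad} if it lies on a component of $\operatorname{Sing}\cS$ of codimension at most $3$. By Krull's theorem, every component of the bad locus has codimension at most $3$ in $V$. We write $\theta=0$ for the vanishing of all $\theta_a$ with $a\ne0$.

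\begin{lemma}\label{bad}
The ring $\cS$ is regular at the points of $V$ outside $(\theta=0)$. The bad locus is a union of sets $\Pi_h=(\theta=0,\ w_h=0)\cong\bA^{|H|-1}$, in which no $h$ is a factor of $f$.
\end{lemma}

\begin{proof}
Where $\theta_c$ is invertible, the subfamily \eqref{ray} is the hypersurface
\begin{equation}\label{hyp}
\xi\eta=W\prod_hw_h^{\ell_c(h)} .
\end{equation}
Either the right side is a unit, or it contains the term $w_{\nu_{kc}}\theta_c^k$. In both cases the total space is regular along $V$, and hence so is $\cS$.

Each $\theta_a\theta_{-a}$ is a monomial in the $w_h$ on $V$. So $V\cap(\theta=0)$ lies in the union of the $\Pi_h$, and by dimension the bad locus is a union of some of them. If $h=g_c$, then $\theta_c\theta_{-c}$ does not involve $w_h$, so $\Pi_h\not\subset V$. Every factor of $f$ becomes some $g_c$ along its path. It therefore suffices to show that a bad $\Pi_h$ stays bad after a step, say at $c$.

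Put $t=w_{\nu_c}$, and let $\cS^+$ be the algebra completed only along the ideal $J$ of the other $w_{\nu_a}$. This makes sense because \eqref{deg}, evaluated on $g_c$, bounds the exponent of $t$. Completing $\cS^+$ along $t$ gives $\cS$, and completing it along $w_{g_c}$ gives $\cS'$. Define the bad locus of $\Spec\cS^+/J$ as before, and let $\Sigma$ be a component containing $\Pi_h$. It is torus invariant and has dimension at least $|H|$. Its intersection with $(t=0)$ has dimension $|H|-1$, so $\dim\Sigma=|H|$.

The $|H|$ functions $t$ and $w_{h'}$, $h'\ne h$, are nonzero on $\Sigma$ and have independent degrees. Any homogeneous function that is nonzero on $\Sigma$ therefore has its degree in their rational span. Restricting degrees to $N$ and $h$ shows that $w_h$ vanishes on $\Sigma$, and so does $\theta_a$ unless $s_a$ is proportional to $m_c$.

The remaining cases are $s_c=-m_c$ and $s_{-c}=m_c$. For the corresponding sign we get $\mu_{\pm c}=0$, using \eqref{opp}, and so $\ell_{\pm c}(h)=0$. Where $\theta_{\pm c}$ and the $w_{h'}$ are invertible, \eqref{ray} then shows that $\cS^+/J$ has the form $\xi\eta=\text{unit}+t\cdot\text{unit}$. This is smooth, so $\theta_{\pm c}$ also vanishes on $\Sigma$.

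Hence $\Sigma$ is the whole affine space $(\theta=0,\ w_h=0)$. It contains the set $\Pi_h$ of the new seed.
\end{proof}

Return to the initial seed. Put $w_h=1$ if $a_h=0$. For the other variables that we kept, put $w_h=u^{a_h}+Z_h$ and $w_{\nu_a}=Z_{\nu_a}$, with independent parameters $Z_\lambda$. This is a deformation of $X$ over $\CC[[Z]]$, whose total space agrees with $\cS$ up to smooth factors. By Lemma \ref{bad}, the singular locus of the total space meets $X$ at most in the vertex and has codimension at least $4$. So it is finite over the base and has smaller dimension. It therefore lies over $(\delta=0)$ for some nonzero $\delta\in\CC[[Z]]$.

Now substitute $Z_\lambda=b_\lambda\tau^2$, adding $\tau$ when $\lambda=\nu_{a_*}$, and regard the $b_\lambda$ as variables. The series $\delta$ stays nonzero. After inverting $\tau$ we obtain an affinoid over $\CC((\tau))$ that is smooth outside $(\delta=0)$. In characteristic zero a function has finitely many critical values on this smooth locus. So we can fix the $b_\lambda\in\CC$ one at a time, keeping this locus smooth and $\delta$ nonzero. The result is a smoothing over $\CC[[\tau]]$. It is the restriction of \eqref{fam} to the $t_{m_*}$-axis, which proves Theorem \ref{main}(2).

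\begin{example}\label{ex:hom}
The correction $Z$ cannot be omitted. The polynomial $f=(1+\chi^{(1,0)})(1+\chi^{(1,2)})$ is $0$-mutable by Lemma \ref{zero}. Here $X$ has an isolated singularity, so $T^1_X$ is concentrated in degree $-R^*$ \cite{Alt97}. Every $m\in\cT$ has $m(1,1)\le0$, so no monomial in $\bT_f$ has degree $R^*$. Thus every homogeneous family over $\CC[[\bT_f]]$ is trivial as a deformation of $X$.
\end{example}

\section{Maximally mutable Laurent polynomials}\label{sec:max}

In this section we prove Theorem \ref{main}(3) by counting formal sections of the function $u$. On the surface $\xi\eta=\omega(u)$ there are $\binom{\deg\omega}{j}$ ways to give $j$ zeros of $\omega$ to $\xi$. This is the source of both the binomial coefficients and the divisibility below.

\begin{proposition}\label{count}
Let $(R,\fm)$ be the quotient of a power series ring in finitely many homogeneous variables by a homogeneous prime, and let $\cA$ be a homogeneous deformation of $(X,\partial X)$ over $R$. There is a Laurent polynomial $G$ with $\Delta(G)=P$ and the following properties.
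\begin{enumerate}
\item Its coefficients along each edge $E$ are the numbers $\binom{\ell(E)}j$.
\item Let $\fp$ be a homogeneous prime with $\dim R/\fp=1$. Suppose that $\cA/\fp$ is $A_W$, where $W$ is a polynomial in one monomial whose highest term is a nonzero multiple of $x^{-m}$, $m\in\cT'$. Then $G$ is $m$-mutable.
\end{enumerate}
\end{proposition}

\subsection{Spaces of sections}
We work over $R/\fm^n$ or $R/\fp^n$. In the second case all variables outside $\fp$ have degree on the ray of $m$, and $m$ lies in an open half-space with $S_P\setminus0$. So homogeneous series are polynomials modulo $\fp^n$. In both cases the family therefore comes from a flat graded family $\mathcal Z\to\Spec\bar R$ of finite type over $\CC$.

Choose $s_1,s_2\in S_P$ that form a basis of $\tM$ with $R^*$. Choose homogeneous coordinates $u,\xi_1,\xi_2,\eta_1,\dots,\eta_l$ on $\mathcal Z$ that lift monomials, with $\xi_i$ lifting $x^{s_i}$. On $X$, each $\eta_i$ is a Laurent monomial in $u,\xi_1,\xi_2$. Clear denominators and lift these relations to homogeneous equations $F=(F_1,\dots,F_l)$ of $\mathcal Z$. By the determinant trick, some homogeneous $\psi$ lifting a power of $u\xi_1\xi_2$ multiplies the ideal of $\mathcal Z$ into $(F)$. We may take $\psi$ divisible by $u$. Put $\phi=\psi\det(\partial F/\partial\eta)$, which restricts to a monomial on $X$.

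For an $\bar R$-algebra $C$, let $\cL_\delta(C)$ be the set of pairs $(q,\gamma)$ of the following kind. The polynomial $q\in C[u]$ is monic of degree $\delta$. The section $\gamma$ of $\mathcal Z$ is defined over the $q$-adic completion of $C[u]$, and $\phi(\gamma)$ is $q$ times a unit. Put $\cL=\bigsqcup_{\delta\ge1}\cL_\delta$.

\begin{lemma}[after \cite{Dri}]\label{dri}
For $\delta\geq1$ we have $\cL_\delta\cong\mathcal Y\times\bA^\infty$, with $\mathcal Y$ of finite type over $\bar R$.
\end{lemma}

\begin{proof}
Since $q$ is a nonzerodivisor, the equations on $\gamma$ reduce to $F=0$. Write $\eta=\eta'+q^2\eta''$ with $\deg\eta'<2\delta$. The condition on $\phi$ involves only $\xi$ and $\eta'$ modulo $q^2$. Multiply the Taylor expansion of $F$ by the injective matrix $Q=\psi\operatorname{adj}(\partial F/\partial\eta)$, evaluated at $(\xi,\eta')$. This gives
$$QF(\xi,\eta')+q^3\cdot\text{unit}\cdot\eta''+q^4(\cdots)=0 .$$
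By Hensel's lemma a solution $\eta''$ exists exactly when $q^3$ divides $QF(\xi,\eta')$, and it is unique. This condition involves only $q$, $\eta'$ and $\xi$ modulo $q^3$. The other $q$-adic digits of $\xi$ are free.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
\emph{Step 1: the definition of $G$.} Over $R/\fm^n$, Weierstrass preparation identifies $\cL$ with the scheme of all sections over $C[[u]]$. Along a field-valued section, $x^s$ has order $s(v)$ for some $v\in P\cap N$. For fixed $v$ the sections form an irreducible set, parametrized by the units $u^{-s_i(v)}x^{s_i}$. None of these sets specializes to another, since $s(v)\le s(v')$ for all $s\in S_P$ forces $v=v'$. By Lemma \ref{dri}, the local ring at the generic point of the set for $v$ is Artinian. Let $\cH_v$ be its inverse limit over $n$.

Write $\xi_i=q_i\epsilon_i$ in $\cH_v[[u]]$, with $\epsilon_i$ a unit and $q_i$ a Weierstrass polynomial of degree $s_i(v)$. The coefficients of $\epsilon_1$ and $\epsilon_2$ are algebraically independent and generate a coefficient field $K$, which we identify for all $v$. So $\cH_v$ is finite over $R_K=R\mathbin{\widehat\otimes}K$. As $\CC$ is algebraically closed, $R_K$ is a domain and $\fp R_K$ is prime. Put
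$$G=\sum_v\operatorname{rank}_{R_K}(\cH_v)\,\chi^v .$$
The rank is the limit of $\len(\cH_v/\fm^n)/\len(R/\fm^n)$, so it does not depend on the coordinates.

Let $v$ be the $j$-th lattice point of an edge $E$. Its sections lie in the chart $\xi\eta=W'(u,\zeta)$. They are given by two units and a monic divisor of degree $j$ of the Weierstrass polynomial of $W'$, which has degree $\ell(E)$. Such divisors form a finite free scheme of rank $\binom{\ell(E)}j$. This proves (1).

\emph{Step 2: reduction to $R/\fp^n$.} Let $\Omega$ be an algebraic closure of the fraction field of $R_K/\fp$. For an $\Omega$-point $\gamma$ of $\cH_v$ over $R_K$, let $L_n(\gamma)$ be the length of the local ring of $\cH_v/\fp^n$ at $\gamma$. Computing ranks by multiplicities at $\fp$ shows that $G$ is a limit of scalar multiples of
$$G_n=\sum_v\sum_\gamma L_n(\gamma)\chi^v .$$
Mutability is a linear condition, so it suffices to show that $G_n$ is $m$-mutable.

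By Lemma \ref{dri}, $\cH_v/\fp^n$ is the completion of an excellent local ring of $\cL$. So $\gamma$ maps to a generic point of $\cL$, and $L_n(\gamma)$ is the length of $\cL$ there. Let $F_c$ be the edge on which $m$ is maximal. Choose $\xi_1,\xi_2$ so that in $A_W$ they are $\xi=x^{s_1}$ and $\zeta=x^{s_c}$, with $\langle s_1,d_c\rangle=1$.

\emph{Step 3: the ratio $L_n/L_1$ is local at $u=0$.} Split $\gamma$ into its germ $\gamma'$ at $u=0$ and its germs $\gamma''$ at the other roots of $q$. By the Chinese remainder theorem, joining sections with coprime polynomials $q$ is an \'etale map from an open part of $\cL_{\delta'}\times_{\bar R}\cL_{\delta''}$ to $\cL_{\delta'+\delta''}$.

The scheme $\cL_{\delta''}$ is flat over $\bar R$ at $\gamma''$. Indeed, $A_W[u^{-1}]$ is the hypersurface $\xi\eta=W$ with $\zeta$ invertible, so its thickening has the form $\xi\eta=W'(u,\zeta)$. As in Step 1, deforming $\gamma''$ means deforming $\zeta$ freely, choosing a monic divisor, and deforming a unit freely. The middle choice is finite and flat.

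Hence $\gamma'$ is a generic point of $\cL$, and $L_n(\gamma)$ is $L_n(\gamma')$ times the length of a fibre that does not depend on $n$. So
$$L_n(\gamma)/L_1(\gamma)=L_n(\gamma')/L_1(\gamma').$$
The connected group of invertible power series acts on germs at $u=0$ of sections of $A_W$, by rescaling $\xi$. It preserves every irreducible component. So the ratio is the same for two points $\gamma$ whose germs differ by such a rescaling.

\emph{Step 4: the sections of $A_W$.} Fix a row of $P$ parallel to $F_c$ on which $m$ has value $e>0$. This fixes $\deg q_2$. As $v$ runs through the row, the schemes $\Spec(\cH_v\otimes_{R_K}\Omega)$ parametrize pairs of monic polynomials $q_1,q_2$ with roots in the open unit disc. The condition is that all $x^sW^{p(s)}$ be regular on the disc when $\xi=q_1\epsilon_1$ and $\zeta=q_2\epsilon_2$.

Since $\zeta$ divides a power of $u$ in $A_W$, all roots of $q_2$ are $0$. So the Weierstrass polynomial of the zeros of $W$ in the punctured disc has degree $e$; call it $\omega$. Write $q_1=q'q''$, where $q'$ has only the root $0$ and $q''(0)$ is invertible. Regularity away from $0$ says exactly that $q''$ divides $\omega$. Regularity at $0$ is a condition on $(q',q_2)$ alone.

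For $\deg q'=i$, the pairs $(q',q_2)$ form a scheme with at most one point, of some length $l_i$. The solutions with $\deg q''=j$ therefore have total length $l_i\binom ej$. By Step 3, the ratio $L_n/L_1$ has a value $r_i$ on them that depends only on $i$. Since $s_1(v)=i+j$, this row of $G_n$ is a monomial times
$$\sum_{i,j}r_il_i\binom ej\chi^{(i+j)d_c}=g_c^{\,e}\sum_ir_il_i\chi^{id_c}.$$
This proves (2).
\end{proof}

\subsection{End of the proof}
Let $f$ be maximally mutable. Let $\cG$ be the finite set of elements $n-ks_c\in\cT\cap\cM(f)$ with $1\le k\le\ell_c$. A polynomial with Newton polygon $P$ that is mutable for all of $\cG$ is mutable for all of $\cM(f)$. Since $m_*\notin\cG$, our family is homogeneous over $\CC[[t_m\mid m\in\cG]]$.

Proposition \ref{count} for this base gives a normalized $G$ with $\cM(G)\supset\cM(f)$. By maximality the two sets are equal. As $G$ has binomial edges, $\cM(f)$ contains every $n-ks_c$ with $n\le\ell_c\le k$. Hence $\cT'\setminus\cM(f)$ is finite.

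We use a homogeneous miniversal deformation of the pair \cite{Sch,Rim}. Its base has coordinates $T_i$ dual to a homogeneous basis of $T^1$, and is cut out by a homogeneous ideal. Classifying maps extend from closed subschemes, and can be chosen homogeneous for homogeneous families. (The order-by-order construction applies to infinite-dimensional $T^1$ with our convention on power series rings.) By Lemma \ref{T1}, the coordinate subspace with degrees on one nonconstant ray is homogeneously isomorphic to the base of the family $A_W$ for that ray.

Suppose that there is a nontrivial extension over $B=\operatorname{Spf}\CC[[\bT_f,t_r]]$. Choose a classifying map $\iota$ that is homogeneous on the $t_m$-axes for $m\in\cG$. The $\iota^*T_i$ with degrees in $(\cT\cap\cM(f))\cup\{r\}$ are coordinates on $B$. Set to zero those whose degree lies in $\cM(f)$ but on no ray through an element of $\cG$. This leaves a smooth finite-dimensional $B'\subset B$ that contains the chosen axes. Only finitely many $T_i$ are nonzero on $B'$.

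Let $R$ be the power series ring in these $T_i$, modulo the homogeneous series that vanish on $B'$. The map $T_i\mapsto x^{\deg T_i}\iota^*T_i$ embeds $R$ in a power series ring over $\CC[\tM]$, so $R$ is a domain. The miniversal family restricts to $R$. Let $G$ now be its Laurent polynomial. The chosen axes show that $\cM(G)\supset\cM(f)$.

Let $\beta(\tau)$ be the axis in $B'$ of the coordinate of degree $r$. The $T_i$ that are nonzero on $\beta$ have degrees outside $\cM(f)$. Consider the convex hull of $0$ and the finitely many points $\deg T_i/\ord_\tau T_i(\beta)$. Since $r$ is nonconstant, it has a vertex off the line $\RR R^*$. Choose a linear function $\varpi$ that takes its maximum $1$ on the hull only at this vertex. Define an arc $\beta_0$ by keeping the leading terms of the $T_i(\beta)$ that belong to this vertex, and setting the other coordinates to zero.

If $\Psi$ is homogeneous, then $\Psi(\beta_0)$ is the term of order $\varpi(\deg\Psi)$ in $\Psi(\beta)$. So $\beta_0$ defines a homogeneous prime $\fp\subset R$ with $\dim R/\fp=1$. Over it the family is $A_W$ for the ray through our vertex. The smallest degree occurring in $W-1$ is the smallest degree occurring in $\beta_0$, so it lies outside $\cM(f)$. The largest degree $m$ lies at least as far out on the same ray, so $m\notin\cM(f)$ as well.

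By Proposition \ref{count}, $m\in\cM(G)$. This contradicts the maximality of $f$ and completes the proof of Theorem \ref{main}.\qed

\end{document}
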